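\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ave}[1]{\left\langle#1\right\rangle_T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}{\mathcal N}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Fluctuations for perturbed cat maps]
{Random matrix fluctuations for perturbed quantum cat maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The energy levels of a classically chaotic system are expected to fluctuate like the eigenvalues of a large random matrix. Quantized cat maps are a well known exception, and it has been believed since the 1990's that a small nonlinear term, a single sine wave for instance, is enough to remove the exception. We prove this for smooth counting functions in slowly shrinking windows. The perturbation may be any trigonometric polynomial of least period one, its strength is a fixed small number outside a countable set, and the only average taken is over Planck's constant.

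\tableofcontents

\section{Background}

\subsection{The predictions}
Write $e(x)=e^{2\pi ix}$. A quantum map is a sequence of unitary $N\times N$ matrices $U_N$ attached to an area preserving map of the torus, with $1/N$ in the role of Planck's constant. Let $e(\theta_j)$ be the eigenvalues of $U_N$. The eigenphases in a soft window of length $1/L$ about $\theta$ are counted by
\begin{equation}\label{def Z}
Z_{f,L}(\theta)=\sum_{j=1}^N\sum_{k\in\Z}f\big(L(\theta_j-\theta+k)\big).
\end{equation}

If the classical map is chaotic and its only symmetry is time reversal, the conjecture of Bohigas, Giannoni and Schmit \cite{BGS} calls for the statistics of the Circular Orthogonal Ensemble (COE). In that ensemble the traces $\tr U^n$ are asymptotically independent complex Gaussians of variance $2n$ (see \cite{JM}). Accordingly $Z_{f,L}$ is asymptotically Gaussian, with the Dyson--Mehta variance \cite{DM}
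$$
\Sigma_f^2=2\int_{-\infty}^\infty|u|\,\widehat f(u)^2\,du,
\qquad \widehat f(u)=\int_{-\infty}^\infty f(x)e(-xu)\,dx .
$$

Berry \cite{Berry} derived such variances from the trace formula and the sum rule of Hannay and Ozorio de Almeida \cite{HO}. His argument rests on the \emph{diagonal approximation}, which discards all pairs of periodic orbits not related by a symmetry. The difficulty is to justify this step for a given system.

\subsection{Rigorous results}
The existing proofs use a large supply of randomness. The predicted variance and Gaussian law are known for random hyperbolic surfaces as the genus tends to infinity \cite{RudGOE,RW}, and for random covers as the degree tends to infinity \cite{Naud,Maoz,Moy1}. Closest to our subject is the work of Moy \cite{Moy2}, who obtains them for most random perturbations of an Anosov Schr\"odinger operator, for times up to a small multiple of $\log(1/\hbar)$. His perturbation changes with $\hbar$, and the number of its independent parameters grows as a power of $1/\hbar$. We know of no earlier result for a prescribed perturbation with one fixed coupling constant.

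\subsection{Perturbed cat maps}
Fix an integer $t\geq3$ and a real trigonometric polynomial of least period $1$,
$$
V(q)=\sum_{0<|m|\leq M}v_me(mq),\qquad v_M\neq0 .
$$
For small real $\kappa$, the map
$$
(q,p)\mapsto\big(tq+\kappa V'(q)-p,\;q\big)
$$
is an area preserving, reversible Anosov diffeomorphism of $\R^2/\Z^2$. For even $N$ its quantization is
$$
U_N(j,k)=\frac1{\sqrt N}\,e\Big(\frac{tk^2-2jk}{2N}+N\kappa V\Big(\frac kN\Big)\Big),
\qquad j,k\in\Z/N\Z .
$$

At $\kappa=0$ this is a quantum cat map of Hannay and Berry \cite{HB}, and $t=3$ gives Arnold's map. The actions of its periodic orbits are exponentially degenerate and the random matrix predictions fail \cite{Keating}. Bas\'ilio de Matos and Ozorio de Almeida \cite{BO} found numerically that the predictions are restored by a nonlinear term; see also \cite{BK}, and \cite{KM} for the role of symmetries. Their standard example is, after a change of coordinates, the case $t=4$, $V(q)=\sin2\pi q$.

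\section{Formulation of results}

\subsection{Symmetry and averaging}
Put $\nu=2(t-2)$. We draw $N$ uniformly from the multiples of $\nu$ in $(T,2T]$, and denote the mean by $\ave{\cdot}$.

Set $g=2$ if there is $\rho\in\R/\Z$ with
\begin{equation}\label{reflection}
V(\rho-q)\equiv V(q),\qquad (t-2)\rho\equiv0\bmod1,
\end{equation}
and $g=1$ otherwise. There is at most one such $\rho$. When it exists and $\nu\mid N$, the matrix $U_N$ commutes with the reflection $\psi(k)\mapsto e(-\rho k)\psi(N\rho-k)$. The expected statistics are therefore those of $g$ independent COE spectra superposed. For $V(q)=\sin 2\pi q$ we have $g=1$ if $t=3$, and $g=2$ if $t=4$.

The test function $f\neq0$ is real and even, with $\widehat f$ smooth and supported in $[-1,1]$. The coupling will satisfy $|\kappa|\leq\kappa_0$, where
$$
\kappa_0=\frac1{40\|V\|},\qquad
\|V\|=\max_{|\Im q|\leq1}\big(|V'(q)|+|V''(q)|\big).
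$$

\subsection{The results}

\begin{thm}\label{main}
For all but countably many $\kappa\in[-\kappa_0,\kappa_0]$ there is a function $L_0(T)\to\infty$ such that the following holds for any integers $L=L(T)\to\infty$ with $L\leq L_0(T)$.

i) As $T\to\infty$ we have $\ave{|\tr U_N^L|^2}\sim2gL$, and $\tr U_N^L/\sqrt{2gL}$ converges in distribution to a standard complex Gaussian.

ii) For every $\theta$,
$$
\lim_{T\to\infty}\ave{\Big|Z_{f,L}(\theta)-\frac NL\widehat f(0)\Big|^2}=g\Sigma_f^2,
$$
and $Z_{f,L}(\theta)-\frac NL\widehat f(0)$ converges in distribution to a centered Gaussian of this variance.
\end{thm}

For potentials such as $\sin2\pi q$ the range can be made explicit.

\begin{thm}\label{quantitative}
Suppose that the coefficients $v_m$ are algebraic. Then for almost every $\kappa\in[-\kappa_0,\kappa_0]$, both conclusions of Theorem~\ref{main} hold whenever $L\to\infty$ and $L=o(\log\log T)$.
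\end{thm}

These windows shrink more slowly than those of \cite{Moy2}. They are much longer than the mean spacing $1/N$, and we prove nothing at that scale.

With one parameter and exponentially many orbits, the actions cannot be moved independently of each other. We separate them by their first two Taylor coefficients at $\kappa=0$. The constant term is a quadratic form on a finite group, and the linear term is a combination of roots of unity. Neither suffices alone: the quadratic form is responsible for the degeneracy of the cat map, and the linear terms satisfy identities of their own, for example when $V$ is odd. We show that together they leave only a negligible set of off-diagonal relations. The computation of moments, in which exact relations are broken into clusters and the other terms are removed by Liouville's inequality, is of the kind used in \cite{HR,RudCLT}.

\medskip
\noindent{\bf Plan of the paper:}
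Section~\ref{sec:orbits} describes the periodic orbits, and section~\ref{sec:actions} contains the main work, on relations among their actions. The trace formula is derived in section~\ref{sec:trace} and its moments are computed in section~\ref{sec:moments}. Both theorems are deduced in section~\ref{sec:conc}.

Throughout, $\den\rho$ is the order of $\rho\in\Q/\Z$. Implied constants may depend on $t$, $V$, $f$, on the order $K$ of the moment considered, and on an arbitrary exponent $A>0$.

\section{The periodic orbits}\label{sec:orbits}

\subsection{The linear map}
We use the standard description of these orbits by a quadratic ring (cf.\ \cite{PV,Keating}). Let $\lambda>1$ satisfy $\lambda+\lambda^{-1}=t$. By a \emph{solution} we mean a sequence $(x_i)_{i\in\Z}$ in $\R/\Z$ with $x_{i+1}+x_{i-1}=tx_i$. Any solution satisfies
\begin{equation}\label{lucas}
x_{i+j}=u_jx_{i+1}-u_{j-1}x_i,\qquad
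u_j=\frac{\lambda^j-\lambda^{-j}}{\lambda-\lambda^{-1}}\in\Z .
\end{equation}
Hence two coordinates at distance $j\geq1$ determine the solution up to $u_j\ll\lambda^j$ choices. We recall that $\gcd(u_a,u_b)=u_{\gcd(a,b)}$.

Let $\delta_i$ be the standard basis of $\R^{\Z/n\Z}$, let $R\delta_i=\delta_{i+1}$, and put $B=t-R-R^{-1}$. This matrix is positive definite, and $B^{-1}$ has norm at most $1$ on $\ell^1$, $\ell^2$ and $\ell^\infty$. The solutions of period $n$ form the group
$$
X_n=B^{-1}\Z^n/\Z^n,\qquad \#X_n=\det B=\lambda^n+\lambda^{-n}-2 .
$$
Its character group is $\Z^n/B\Z^n=\Z[\lambda]/(\lambda^n-1)$, where $\alpha=\sum c_i\lambda^i$ acts by $\alpha(x)=\sum c_ix_i$. Write $\norm(\alpha)$ for the norm from $\Q(\lambda)$ to $\Q$. If $\sum|c_i|$ is bounded and the exponents lie in an interval of length $h$, then $\norm(\alpha)\ll\lambda^h$.

\begin{lem}\label{characters}
If $0\neq\alpha\in\Z[\lambda]$, then $\alpha(x)$ takes each value at most $O(|\norm(\alpha)|^{1/2}\lambda^{n/2})$ times on $X_n$.
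\end{lem}
\begin{proof}
Let $d$ be the order of the character, so that its nonempty fibers have size $\#X_n/d$. Since $d\alpha$ is a nonzero multiple of $\lambda^n-1$, we have $d^2|\norm(\alpha)|\geq|\norm(\lambda^n-1)|=\#X_n$.
\end{proof}

To $x\in X_n$ we attach the two quantities
$$
Q(x)=(t-2)\,x\cdot Bx\in\Q/\Z,\qquad \sigma(x)=\sum_{i\bmod n}V(x_i).
$$

\begin{lem}\label{level sets}
Let $E\subseteq X_n$ be a subgroup. The proportion of $x\in E$ at which $2Q(x)$ has any given value is $O(d^{-1/3})$ in each of the following cases:

i) $E$ contains the kernel of some $0\neq\alpha\in\Z[\lambda]$, and $d=\lambda^{n/2}/|\norm(\alpha)|$.

ii) $n$ is even, $E$ contains all $x$ with $R^{n/2}x=\epsilon x$ for some fixed sign $\epsilon$, and $d=\lambda^{n/4}$.
\end{lem}
\begin{proof}
It suffices to find $y\in E$ with $\den(y\cdot By)\gg d$. Indeed, $s\mapsto 2Q(x+sy)$ is a quadratic polynomial modulo $1$ with leading coefficient $2Q(y)$. If it takes the same value at integers $s_1<s_2<s_3$, then
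$$
(s_2-s_1)(s_3-s_1)(s_3-s_2)\,2Q(y)\equiv0\bmod1,
$$
so that $s_3-s_1\gg d^{1/3}$. The bound follows on averaging over $x\in E$ and over $s$.

The entries of $B^{-1}$ are the rational numbers
$$
G_k=\delta_k\cdot B^{-1}\delta_0=\frac{\lambda^{-k}+\lambda^{k-n}}{(1-\lambda^{-n})\sqrt{t^2-4}},\qquad 0\leq k\leq n .
$$
In case (ii) take $y=B^{-1}(\delta_0+\epsilon\delta_{n/2})$. Then $y\cdot By=2G_0+2\epsilon G_{n/2}$ is within $O(\lambda^{-n/2})$ of the quadratic irrational $2/\sqrt{t^2-4}$. By Liouville's theorem its denominator is $\gg\lambda^{n/4}$. In the same way $\den G_0\gg\lambda^{n/2}$.

In case (i) write $\alpha=a(\lambda)$ with $a\in\Z[z]$, put $b(z)=(z-z^{-1})a(z)$, and take $y=B^{-1}b(R)\delta_0$. Since $B^{-1}(R-R^{-1})$ is skew-symmetric, $\alpha(y)=a(R)\delta_0\cdot y=0$. Modulo $t-z-z^{-1}$ we have $b(z)b(z^{-1})\equiv-(t^2-4)\norm(\alpha)$. Therefore
$$
y\cdot By\equiv-(t^2-4)\norm(\alpha)G_0\bmod1,
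$$
which has denominator $\gg d$.
\end{proof}

\subsection{Actions and amplitudes}
Let $x\in X_n$, and let $\kappa$ be complex with $|\kappa|\leq10\kappa_0$. Applying $V'$ coordinatewise, consider the equation
$$
y=-\kappa B^{-1}V'(x+y).
$$
The right side is a contraction of the unit polydisc of $\C^n$, so there is a unique solution $y$ there, holomorphic in $\kappa$. For real $\kappa$ it is real, and the points $q=x+y$ run once through the zeros of
$$
F:\R^n/\Z^n\to\R^n/\Z^n,\qquad F(q)=Bq+\kappa V'(q).
$$
These are the $n$-periodic trajectories of the perturbed map. Their actions are
$$
S_x(\kappa)=-\tfrac12x\cdot Bx+\tfrac12y\cdot By+\kappa\sum_iV(x_i+y_i),
$$
defined modulo $\frac12\Z$. We have $S_x(\kappa)-S_x(0)\ll n$, and
\begin{equation}\label{taylor}
\nu S_x(0)\equiv-Q(x)\bmod1,\qquad S_x'(0)=\sigma(x).
\end{equation}

For real $|\kappa|\leq\kappa_0$ the amplitudes are
$$
w_x=(\det H_x)^{-1/2},\qquad H_x=B+\kappa\operatorname{diag}\big(V''(x_i+y_i)\big).
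$$
Since $H_x\geq\frac{39}{40}B$ and $\frac{40}{39}<\lambda^{1/20}$,
\begin{equation}\label{amplitude}
w_x^2\ll\lambda^{-19n/20}.
\end{equation}
The sum rule of \cite{HO} has a short proof in our setting.

\begin{lem}\label{sum rule}
$\sum_{x\in X_n}w_x^2=1+O(2^{-n})$.
\end{lem}
\begin{proof}
The map $F$ is a covering, and the sum is the value at $0$ of the smooth density obtained by pushing Lebesgue measure forward by $F$. Fourier inversion gives
$$
\sum_xw_x^2=\sum_{l\in\Z^n}\prod_i\int_0^1e\big((Bl)_iq+\kappa l_iV'(q)\big)\,dq .
$$
The term $l=0$ is $1$. Shifting the contours to $\Im q=\pm1$ and using $\|Bl\|_1\geq\|l\|_1$, we bound the general term by $e^{-6\|l\|_1}$. A term vanishes if $l_i=0\neq(Bl)_i$ for some $i$. Hence a contributing $l\neq0$ has no two consecutive zeros, and so $\|l\|_1\geq n/2$. These terms add up to at most $e^{-n}\sum_le^{-4\|l\|_1}\leq2^{-n}$.
\end{proof}

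Shifts of the index, reversal of the index, and (if $g=2$) the reflection $x_i\mapsto\rho-x_i$ give an action on $X_n$ of a group of order $2gn$. We call two points \emph{equivalent} if they lie in one orbit of this group. Expanding the square shows that
\begin{equation}\label{Q invariant}
Q(\pm x+\rho')=Q(x)\quad\text{for every constant $\rho'$ with }(t-2)\rho'\equiv0 .
\end{equation}
With \eqref{reflection}, this shows that equivalent points have the same $w_x$ and the same $\nu S_x(\kappa)\bmod1$.

\section{The action spectrum}\label{sec:actions}

Consider a tuple of points $x^r\in X_{n_r}$ with signs $\eta_r=\pm1$, $1\leq r\leq K$. Its \emph{weight} is $\prod_rw_{x^r}$. We call it \emph{resonant} if
\begin{equation}\label{resonance}
\sum_r\eta_rQ(x^r)\equiv0\bmod1\qquad\text{and}\qquad\sum_r\eta_r\sigma(x^r)=0 .
\end{equation}
Until \S\,\ref{sec:separation}, the number $L$ is sufficiently large and all periods lie in $[\sqrt L,L]$.

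\subsection{Sums of roots of unity}
The next lemma is an elementary relative of the theorems of Mann \cite{Mann} and of Conway and Jones \cite{CJ}.

\begin{lem}\label{roots}
For every finite set $\mathcal A\subset\C^*$ there is $c>0$ with the following property. If $\sum_{j=0}^Ja_je(\rho_j)=0$ with $a_j\in\mathcal A$ and $\rho_j\in\Q/\Z$, then
$$
\sum_{j=1}^J\den(\rho_j-\rho_0)^{-1/2}\geq c .
$$
\end{lem}
\begin{proof}
Let $\mathbb K$ be the field generated by all roots of unity, and let $\tau:\mathbb K\to\Q$ be the average over Galois conjugates. Then $|\tau(e(\rho))|\leq1/\varphi(\den\rho)\ll(\den\rho)^{-1/2}$. For each $a_0\in\mathcal A$ fix a $\mathbb K$-linear map $\psi$ from the $\mathbb K$-span of $\mathcal A$ to $\mathbb K$ with $\psi(a_0)=1$. Each $\psi(a)$ is a fixed rational combination of roots of unity, so $\tau(\psi(a)e(\rho))\ll_{\mathcal A}(\den\rho)^{-1/2}$. Now multiply the relation by $e(-\rho_0)$ and apply $\tau\circ\psi$.
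\end{proof}

The \emph{terms} of $x\in X_n$ are the summands $v_me(mx_i)$ of $\sigma(x)$, labelled by the pairs $(m,i)$ with $v_m\neq0$ and $i\in\Z/n\Z$. A term $(m,i)$ of $x$ is \emph{linked} to a term $(m',j)$ of $x'$ if
$$
\den(mx_i-m'x'_j)\leq L^3 .
$$
A relation $\sum\eta_r\sigma(x^r)=0$ has $O(L)$ terms. Those not linked to a given term contribute $O(L^{-1/2})$ to the sum in Lemma~\ref{roots}. Thus \emph{every term of such a relation is linked to another one}.

\subsection{Typical and atypical points}
Call $x\in X_n$ \emph{typical} if $\den\big((t-2)\ell(x)\big)>L^6$ for each of the following forms $\ell$, with indices taken modulo $n$:
\begin{enumerate}
\item[(a)] $cx_i-c'x_j$, where $0<|c|,|c'|\leq M^2$ are integers and $(c,i)\neq(c',j)$;
\item[(b)] $tx_i\pm x_j\pm x_k$, other than $tx_i-x_{i+1}-x_{i-1}$.
\end{enumerate}
This property is invariant under equivalence. By (a), no two terms of a typical point are linked, and its equivalence class has exactly $2gn$ elements.

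\begin{lem}\label{few atypical}
At most $L^{O(1)}\lambda^{5n/6}$ points of $X_n$ are atypical.
\end{lem}
\begin{proof}
Lift the indices of $\ell$ to an interval of length $2n/3$. We obtain $\alpha\in\Z[\lambda]$ with $\norm(\alpha)\ll\lambda^{2n/3}$, and by Lemma~\ref{characters} we need only check that $\alpha\neq0$. For (a) this holds because $\lambda^h$ is irrational for $h\neq0$.

For (b), suppose that $t=\pm\lambda^a\pm\lambda^b$ with $a\geq b$. By conjugation the same equation holds with exponents $-a,-b$. As $t>2$, we must have $a\geq1$ and $b\leq-1$. Then $\lambda^a\leq t+\lambda^{-1}<\lambda^2$, so $a=1$, and likewise $b=-1$. Both signs are then positive, which gives the excluded form.
\end{proof}

A set of this size could still dominate the variance if its actions were very degenerate. The following bound rules this out.

\begin{prop}\label{atypical pairs}
The number of pairs of atypical $x,x'\in X_n$ with $Q(x)=Q(x')$ and $\sigma(x)=\sigma(x')$ is at most $L^{O(1)}\lambda^{11n/12}$.
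\end{prop}
\begin{proof}
We cover the atypical points by $L^{O(1)}$ sets, of three kinds. By the Cauchy--Schwarz inequality it is enough to count the pairs within each set. Call an index $i$ \emph{isolated} if the term $(M,i)$ of $x$ is linked to no other term of $x$.

\smallskip
\emph{First kind.} This is the set of atypical $x$ with at least $100$ isolated indices. Two of these indices are within distance $n/100$. If $\sigma(x)=\sigma(x')$, the two corresponding terms are linked to terms of $x'$. Given $x'$, this leaves $L^{O(1)}\lambda^{n/100}$ choices for $x$, by \eqref{lucas}. With Lemma~\ref{few atypical} we get at most $L^{O(1)}\lambda^{5n/6+n/100}$ pairs.

\smallskip
\emph{Second kind.} These are the subgroups $E$ defined by a \emph{short relation}
$$
b(cx_i-c'x_j)=0,\qquad |i-j|\leq n/50,\quad (c,i)\neq(c',j),
$$
with integers $1\leq b\leq L^{300}$ and $0<|c|,|c'|\leq M^{100}$. Here $\alpha=c\lambda^i-c'\lambda^j$ is nonzero and $\norm(\alpha)\ll\lambda^{n/50}$. Lemma~\ref{characters} gives $\#E\leq L^{O(1)}\lambda^{0.51n}$. By Lemma~\ref{level sets}(i) the number of pairs is
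$$
\ll(\#E)^2\lambda^{-0.16n}\leq L^{O(1)}\lambda^{0.86n}.
$$

\smallskip
\emph{Third kind.} These are the subgroups
$$
E=\{x:\ b(x_{k+h}-\epsilon x_k)=0\text{ for all }k\},
$$
with $0<h<n$, $\epsilon=\pm1$ and $1\leq b\leq L^7$. For $x\in E$ the solution $bx$ is periodic or antiperiodic under a shift by $d=\gcd(h,n)$. There are $|\norm(\lambda^d\mp1)|\ll\lambda^d$ such solutions, so $\#E\ll b^2\lambda^d$. If $d\leq n/3$ the trivial bound $(\#E)^2$ suffices. Otherwise $h=n/2$, and Lemma~\ref{level sets}(ii) gives at most $L^{O(1)}\lambda^{n-n/12}$ pairs.

\smallskip
It remains to prove that these sets cover. Suppose that $x$ has fewer than $100$ isolated indices and satisfies no short relation. We show that it lies in a set of the third kind.

For every non-isolated $i$, choose another term $(m(i),\pi(i))$ of $x$ linked to $(M,i)$. Then $\pi(i)\neq i$, or we would have a short relation. For the same reason, two indices which choose the same term are more than $n/50$ apart. Hence the fibers of $\pi$ have bounded size, and for all but $O(1)$ indices $i$ the iterates $i,\pi(i),\dots,\pi^{100}(i)$ are defined. Two of these iterates, say $a$ and $\pi^u(a)$ with $1\leq u\leq100$, are within distance $n/100$. Composing the links between them gives
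$$
\den\Big(M^ux_a-m(a)m(\pi(a))\cdots m(\pi^{u-1}(a))\,x_{\pi^u(a)}\Big)\leq L^{300}.
$$
Since this is not a short relation, the two coefficients are equal, which forces $m(a)=\pm M$. Using the bounded fibers again, we obtain $\gg n$ indices $a$ with a relation
\begin{equation}\label{chord}
b(x_{a+h}-\epsilon x_a)=0,\qquad 0<h<n,\quad \epsilon=\pm1,\quad 1\leq b\leq ML^3,
\end{equation}
where $h,\epsilon,b$ depend on $a$.

Given \eqref{chord}, the sequence $z_k=b(x_{2a+h-k}-\epsilon x_k)$ is a solution which vanishes at $k=a$, $a+h$ and $a+n$. By \eqref{lucas}, $z_{a+j}=u_jz_{a+1}$. Hence $z$ vanishes on $a+d\Z$, where $d=\gcd(h,n)$. The equation $z_{a+jd}=0$ relates two coordinates of $x$ whose indices differ by $h-2jd$, and we can choose $j$ so that $0<h-2jd\leq2d$. As there are no short relations, $d>n/100$.

Thus $(h,\epsilon)$ takes only $O(1)$ values. One value occurs for $\gg n$ indices $a$, and so for two indices at bounded distance from each other. Applying \eqref{lucas} to the solution $k\mapsto x_{k+h}-\epsilon x_k$, we find that it is annihilated by a positive integer of size $O(L^6)$. Hence $x$ lies in a set of the third kind.
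\end{proof}

\subsection{Relations among typical points}

\begin{lem}\label{two members}
Suppose that $\sum\eta_r\sigma(x^r)=0$ with all $x^r$ typical. Let $x,x'$ be two members of the tuple, with signs $\eta,\eta'$, such that no term of either is linked to a term of a third member. Then $Q(x)=Q(x')$. If moreover $\eta'=-\eta$, then $x$ and $x'$ are equivalent.
\end{lem}
\begin{proof}
Every term of $x$ is linked to a term of $x'$. That term is unique, by condition (a) for $x'$. The same holds with $x$ and $x'$ interchanged.

We claim that linked terms cancel exactly. Write them, with their signs, as $a_0e(\rho_0)$ and $a_1e(\rho_1)$. Lemma~\ref{roots} gives
$$
\den(\rho_1-\rho_0)^{-1/2}\geq c-O(L^{-1/2}),
$$
so $\rho_1-\rho_0$ has bounded denominator. Hence $a=a_0+a_1e(\rho_1-\rho_0)$ lies in a finite set which depends only on $V$. If $a\neq0$, merge the two terms into $ae(\rho_0)$. The merged term is linked to no other, which contradicts Lemma~\ref{roots} for the enlarged set of coefficients. This proves the claim.

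Let the term $(M,i)$ of $x$ be linked to $(m,j)$ of $x'$, and let $(M,j)$ of $x'$ be linked to $(m',k)$ of $x$. Then $M^2x_i-mm'x_k$ has bounded denominator. By (a), $k=i$ and $m=m'=\pm M$. By symmetry, $i\leftrightarrow j$ is a bijection. So the two periods are equal and
$$
x'_j=\epsilon_jx_{\pi(j)}+\rho_j,
$$
with a permutation $\pi$, signs $\epsilon_j$, and $\rho_j$ of bounded denominator. The recurrence for $x'$ now shows that
$$
t\epsilon_jx_{\pi(j)}-\epsilon_{j+1}x_{\pi(j+1)}-\epsilon_{j-1}x_{\pi(j-1)}
$$
has bounded denominator. By (b), all $\epsilon_j$ are equal and $\pi$ takes neighbours to neighbours. After shifting and possibly reversing $x'$, we may therefore assume that $x_j'=\epsilon x_j+\rho_j$.

The term $(m,j)$ of $x$ is then linked to the term $(\epsilon m,j)$ of $x'$. Their cancellation says that $\eta v_m+\eta'v_{\epsilon m}e(\epsilon m\rho_j)=0$ for all $m$, that is,
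$$
\eta V(q)+\eta'V(\epsilon q+\rho_j)\equiv0 .
$$
Since $V$ has least period $1$, $\rho_j=\rho'$ does not depend on $j$. The constant sequence $\rho'$ is a solution, so $(t-2)\rho'\equiv0$, and $Q(x')=Q(x)$ by \eqref{Q invariant}. If $\eta'=-\eta$, then either $\epsilon=1$ and $\rho'=0$, or $\epsilon=-1$ and $\rho'$ satisfies \eqref{reflection}. In both cases $x'$ is equivalent to $x$.
\end{proof}

A tuple is \emph{diagonal} if its members can be matched into pairs of equivalent points with opposite signs. It is \emph{simple} if there is exactly one such matching. Diagonal tuples are resonant.

\begin{prop}\label{relations}
The resonant $K$-tuples of typical points which are not simple have total weight $O(L^{-A})$.
\end{prop}
\begin{proof}
In such a tuple every term $(M,i)$ of $x^r$ is linked to a term of another member. For some $s(r)\neq r$, at least $n_r/K$ of these terms are linked to terms of $x^{s(r)}$. Two of the corresponding indices $i$ are within distance $K$. By \eqref{lucas},
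\begin{equation}\label{determines}
x^{s(r)}\text{ determines }x^r\text{ up to }L^{O(1)}\text{ choices}.
\end{equation}

Fix the map $s$, and consider the graph with edges $r\to s(r)$. Each component contains a cycle of length at least two, and any member on this cycle determines the whole component up to $L^{O(1)}$ choices. Take two members $x,x'$ on the cycle and use $w_xw_{x'}\leq w_x^2+w_{x'}^2$. By Lemma~\ref{sum rule}, the total weight of all choices for the component is at most $L^{O(1)}$. A third member, if there is one, supplies an additional factor $O(\lambda^{-\sqrt L/3})$ by \eqref{amplitude}. We may therefore assume that all components are pairs.

Fix all members outside one pair $x,x'$. Suppose that a further condition confines $x$, for each period $n$, to a set $Y_n$ of size $L^{O(1)}\lambda^{5n/6}$. By \eqref{determines}, \eqref{amplitude} and the Cauchy--Schwarz inequality, the weight of the pair is then at most
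$$
L^{O(1)}\Big(\sum_n\sum_{x\in Y_n}w_x^2\Big)^{1/2}\leq L^{O(1)}\lambda^{-\sqrt L/20}.
$$
The tuples satisfying such a condition are therefore negligible.

We use this twice. If a term of $x$ is linked to a term outside its pair, then some coordinate of $x$ has only $L^{O(1)}$ possible values, and Lemma~\ref{characters} confines $x$ to $L^{O(1)}\lambda^{n/2}$ points. So we may assume that there are no links between different pairs, and Lemma~\ref{two members} applies to each pair. If a pair has equal signs, then $Q(x)=Q(x')$ and \eqref{resonance} determine $2Q(x)$ from the other members. Lemma~\ref{level sets}(i), with $E=X_n$ and $\alpha=1$, then confines $x$ to $O(\lambda^{5n/6})$ points.

In the remaining tuples each pair consists of equivalent points with opposite signs. Members of different pairs are inequivalent, because equivalent points have linked terms. These tuples are simple.
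\end{proof}

\subsection{Non-resonant tuples}\label{sec:separation}
For a tuple with arbitrary periods put
$$
\Omega(\kappa)=\nu\sum_r\eta_rS_{x^r}(\kappa).
$$
We say that $L=L(T)\to\infty$ is \emph{admissible} for $\kappa$ if $L=o(\log T)$ and if, for each $K$ and all large $T$, every non-resonant $K$-tuple with periods at most $L$ satisfies
\begin{equation}\label{separated}
\dist(\Omega(\kappa),\Z)\geq T^{-1/2}.
\end{equation}

\begin{lem}\label{admissible}
i) For all but countably many $\kappa\in[-\kappa_0,\kappa_0]$ there is $L_0(T)\to\infty$ such that every $L\to\infty$ with $L\leq L_0(T)$ is admissible.

ii) If the $v_m$ are algebraic, then for almost every $\kappa\in[-\kappa_0,\kappa_0]$, every $L\to\infty$ with $L=o(\log\log T)$ is admissible.
\end{lem}
\begin{proof}
i) By \eqref{taylor}, a non-resonant tuple has $\Omega(0)\notin\Z$ or $\Omega'(0)\neq0$. Being analytic, $\Omega$ takes integer values at only finitely many points of $[-\kappa_0,\kappa_0]$. Remove these points for all tuples. For any remaining $\kappa$, let $L_0(T)$ be the largest integer $L\leq\sqrt{\log T}$ such that \eqref{separated} holds for all non-resonant tuples of length and periods at most $L$. For each $L$ these tuples are finite in number, so $L_0(T)\to\infty$.

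ii) Fix $K$. All coordinates of a tuple have denominators dividing $D=\prod_r\#X_{n_r}\leq e^{O(L)}$, and $\Omega(0)\in D^{-1}\Z$. A fixed integer multiple of $\Omega'(0)$ is an algebraic integer of degree $e^{O(L)}$, all of whose conjugates are $O(L)$. Taking its norm shows that either $\Omega'(0)=0$ or $|\Omega'(0)|\geq\exp(-e^{O(L)})$.

Only $O(L)$ integers $j$ come within distance $1$ of the values of $\Omega$. For each of them put $\Phi=\Omega-j$ if $\Omega(0)\neq j$, and $\Phi=(\Omega-j)/\kappa$ otherwise. For a non-resonant tuple we then have $|\Phi(0)|\geq\exp(-e^{O(L)})$, while $\Phi\ll L$ on the disc $|\kappa|\leq2e\kappa_0$. Cartan's estimate \cite[Lecture 11]{Levin} states that for small $\varepsilon>0$,
$$
\log\Big|\frac{\Phi(\kappa)}{\Phi(0)}\Big|\geq
-\log\frac{15e^3}{\varepsilon}\cdot\log\max_{|z|\leq2e\kappa_0}\Big|\frac{\Phi(z)}{\Phi(0)}\Big|
$$
on $|\kappa|\leq\kappa_0$, outside discs whose radii sum to $O(\varepsilon\kappa_0)$. Take $\varepsilon=e^{-L^2}$. There are $e^{O(L)}$ tuples, so the exceptional measures are summable over $L$. By the Borel--Cantelli lemma, almost every $\kappa$ satisfies
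$$
\dist(\Omega(\kappa),\Z)\geq|\kappa|\exp(-e^{O(L)})
$$
for all large $L$ and all non-resonant $K$-tuples with periods at most $L$. This gives \eqref{separated} when $L=o(\log\log T)$. Finally, intersect these sets of $\kappa$ over $K$.
\end{proof}

\section{An expansion for the traces}\label{sec:trace}

Trace formulas for nonlinear Anosov maps are known up to logarithmic times, with much better remainders than we need; see Faure \cite{Faure}. We give a direct proof for the matrices $U_N$.

\begin{prop}\label{trace formula}
For even $N$, real $|\kappa|\leq\kappa_0$ and $n\geq1$,
$$
\tr U_N^n=e(n/8)\sum_{x\in X_n}w_x\,e\big(NS_x(\kappa)\big)+O\big(e^{O(n)}N^{-1/2}\big).
$$
\end{prop}
\begin{proof}
For a $\Z^n$-periodic function $G$ put
$$
I(G)=N^{-n/2}\sum_{k\in(\Z/N\Z)^n}e\Big(\frac{k\cdot Bk}{2N}\Big)G\Big(\frac kN\Big).
$$
Then $\tr U_N^n=I(G)$ for $G(q)=e(N\kappa\sum_jV(q_j))$. For an exponential $G(q)=e(l\cdot q)$ with $l\in\Z^n$, the reciprocity law for Gauss sums in several variables (see \cite{DT}) reads
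\begin{equation}\label{reciprocity}
I(G)=\frac{e(n/8)}{\sqrt{\det B}}\sum_{x\in X_n}
e\Big(-\frac N2x\cdot Bx+l\cdot x-\frac{l\cdot B^{-1}l}{2N}\Big).
\end{equation}

Let $\chi(s)=\max(-1,\min(1,s))$, and let $\Gamma$ be the contour $s+i\chi(s)$, $s\in\R$. For $z\in\Gamma^n$ write $z_j=s_j+i\chi_j$. As $\chi$ is nondecreasing,
\begin{align*}
\Im\big(\tfrac12z\cdot Bz\big)&=(t-2)\sum_js_j\chi_j+\sum_j(s_{j+1}-s_j)(\chi_{j+1}-\chi_j)\\
&\geq\sum_js_j\chi_j .
\end{align*}
By deforming $\Gamma$ to the line $(1+i)\R$ and evaluating a Gaussian integral, we see that \eqref{reciprocity} is the same as
\begin{equation}\label{integral}
I(G)=N^{n/2}\sum_{x\in X_n}e\Big(-\frac N2x\cdot Bx\Big)
\int_{\Gamma^n}e\Big(\frac N2z\cdot Bz\Big)G(x+z)\,dz .
\end{equation}
The Fourier series of an entire periodic function converges absolutely and uniformly on $\Gamma^n$. So \eqref{integral} holds for all such $G$, and in particular for the trace.

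In the term of $x$, translate the contour by the real vector $y$ of section~\ref{sec:orbits}, and put $q=x+y$. This term becomes $e(NS_x)N^{n/2}\int_{\Gamma^n}e(N\Psi(z))\,dz$, where
$$
\Psi(z)=\tfrac12z\cdot Bz+\kappa\sum_j\big(V(q_j+z_j)-V(q_j)-V'(q_j)z_j\big).
$$
The imaginary part of the $j$-th bracket is
$$
\int_0^{\chi_j}\Re\big(V'(q_j+s_j+iu)-V'(q_j)\big)\,du,
$$
which is at most $2\|V\|s_j\chi_j$ in absolute value. Hence $\Im\Psi\geq\frac12\sum s_j\chi_j$, and the part of the contour outside the cube $|s_j|\leq1$ contributes $O(e^{O(n)}e^{-N})$.

Inside the cube, $z=(1+i)s$ and $\Psi=i\,s\cdot H_xs+O(\sum|s_j|^3)$. Both $\Psi$ and its quadratic part have imaginary part at least $|s|^2/2$, so
$$
e(N\Psi)=e^{-2\pi Ns\cdot H_xs}+O\Big(N\sum_j|s_j|^3e^{-\pi N|s|^2}\Big).
$$
Integration gives
$$
N^{n/2}\int_{\Gamma^n}e(N\Psi)\,dz=e(n/8)w_x+O\big(e^{O(n)}N^{-1/2}\big),
$$
and we sum over $x\in X_n$.
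\end{proof}

\section{The moments of the traces}\label{sec:moments}

Fix $\kappa$ and an admissible $L=L(T)$. Summing a geometric series over $N$, we get from \eqref{separated} that
\begin{equation}\label{geometric}
\ave{e\Big(N\sum_r\eta_rS_{x^r}(\kappa)\Big)}\ll T^{-1/2}
\end{equation}
for every non-resonant tuple with periods at most $L$. For diagonal tuples this mean equals $1$. We write $\mathcal E$ for any quantity which is $O(L^{-A}+e^{O(L)}T^{-1/2})$; it tends to zero.

For $\sqrt L\leq n\leq L$ define
$$
W_n=e(n/8)\sum_{\substack{x\in X_n\\ x\text{ typical}}}w_x\,e\big(NS_x(\kappa)\big).
$$

\subsection{Reduction to typical points}
Expand the mean square of the corresponding sum over atypical points. The non-resonant pairs contribute $e^{O(L)}T^{-1/2}$, by \eqref{geometric}. By Proposition~\ref{atypical pairs} and \eqref{amplitude}, the resonant pairs contribute at most
$$
L^{O(1)}\lambda^{11n/12-19n/20}=L^{O(1)}\lambda^{-n/30}.
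$$
Proposition~\ref{trace formula} therefore gives
\begin{equation}\label{reduction}
\ave{|\tr U_N^n-W_n|^2}=\mathcal E,\qquad \sqrt L\leq n\leq L .
\end{equation}

\subsection{The diagonal contribution}

\begin{prop}\label{wick}
Let $\xi_n$ be independent standard complex Gaussians. Every mixed moment of order $K$ of the variables $W_n$ and $\overline{W_n}$, $\sqrt L\leq n\leq L$, differs by $\mathcal E$ from the corresponding moment of the variables $\sqrt{2gn}\,\xi_n$ and their conjugates.
\end{prop}
\begin{proof}
Let the factors have periods $n_r$, and put $\eta_r=-1$ for the conjugated factors and $\eta_r=1$ for the others. By \eqref{geometric} and Proposition~\ref{relations}, the moment equals, up to $\mathcal E$, the total weight of the simple tuples of typical points with these periods and signs.

Consider the matchings of $\{1,\dots,K\}$ in which partners have equal periods and opposite signs. Sum, over these matchings, the weight of the typical tuples which are diagonal for the matching. This counts every simple tuple once. Any other tuple counted is resonant and is counted at most $K!$ times, so these are negligible, again by Proposition~\ref{relations}.

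For a given matching the weight factors over the pairs. A pair of period $n$ contributes
$$
2gn\sum_{x\text{ typical}}w_x^2=2gn+O(L^{-A}),
$$
by Lemmas~\ref{sum rule} and \ref{few atypical} and \eqref{amplitude}. The resulting sum over matchings is Wick's formula for the Gaussian moment.
\end{proof}

\subsection{The variance}
Taking $n=L$ in \eqref{reduction} and in Proposition~\ref{wick} gives
\begin{equation}\label{variance}
\ave{|\tr U_N^L|^2}=2gL+\mathcal E .
\end{equation}
Condition \eqref{separated} persists when $L$ is decreased. So \eqref{variance} also holds with $L$ replaced, in the error term as well, by any sufficiently large $n\leq L$. For bounded $n$ the traces are bounded, by Proposition~\ref{trace formula}. Thus
\begin{equation}\label{short times}
\ave{|\tr U_N^n|^2}\ll n,\qquad 1\leq n\leq L .
\end{equation}

\section{Conclusion}\label{sec:conc}

By Lemma~\ref{admissible}, Theorems~\ref{main} and \ref{quantitative} both follow from the next statement.

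\begin{thm}
Conclusions (i) and (ii) of Theorem~\ref{main} hold whenever $|\kappa|\leq\kappa_0$ and $L$ is admissible for $\kappa$.
\end{thm}
\begin{proof}
The variance in (i) is given by \eqref{variance}. By Proposition~\ref{wick} and the method of moments, $W_L/\sqrt{2gL}$ tends in distribution to a standard complex Gaussian. By \eqref{reduction}, so does $\tr U_N^L/\sqrt{2gL}$.

For (ii), Poisson summation in \eqref{def Z} gives
$$
Z_{f,L}(\theta)-\frac NL\widehat f(0)=
\frac2L\sum_{n=1}^L\widehat f\Big(\frac nL\Big)\Re\big(e(-n\theta)\tr U_N^n\big).
$$
By \eqref{short times} and the triangle inequality, the terms with $n<\sqrt L$ have total $L^2$ norm $O(L^{-1/4})$. By \eqref{reduction}, replacing $\tr U_N^n$ by $W_n$ in the other terms changes the sum by $o(1)$ in $L^2$. We are left with
$$
\frac2L\sum_{\sqrt L\leq n\leq L}\widehat f\Big(\frac nL\Big)\Re\big(e(-n\theta)W_n\big).
$$
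The absolute values of the coefficients have bounded sum. Hence, by Proposition~\ref{wick}, each moment of this expression differs by $o(1)$ from that of a centered Gaussian of variance
$$
\frac{4g}{L^2}\sum_{\sqrt L\leq n\leq L}n\,\widehat f\Big(\frac nL\Big)^2
\longrightarrow4g\int_0^1u\,\widehat f(u)^2\,du=g\Sigma_f^2 .
$$
This gives both the variance and the limiting distribution in (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BO} M. Bas\'ilio de Matos and A. M. Ozorio de Almeida, \emph{Quantization of Anosov maps}, Ann. Physics 237 (1995), 46--65.

\bibitem{Berry} M. V. Berry, \emph{Semiclassical theory of spectral rigidity}, Proc. Roy. Soc. London A 400 (1985), 229--251.

\bibitem{BK} P. A. Boasman and J. P. Keating, \emph{Semiclassical asymptotics of perturbed cat maps}, Proc. Roy. Soc. London A 449 (1995), 629--653.

\bibitem{BGS} O. Bohigas, M.-J. Giannoni and C. Schmit, \emph{Characterization of chaotic quantum spectra and universality of level fluctuation laws}, Phys. Rev. Lett. 52 (1984), 1--4.

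\bibitem{CJ} J. H. Conway and A. J. Jones, \emph{Trigonometric diophantine equations (On vanishing sums of roots of unity)}, Acta Arith. 30 (1976), 229--240.

\bibitem{DT} F. Deloup and V. Turaev, \emph{On reciprocity}, J. Pure Appl. Algebra 208 (2007), 153--158.

\bibitem{DM} F. J. Dyson and M. L. Mehta, \emph{Statistical theory of the energy levels of complex systems IV}, J. Math. Phys. 4 (1963), 701--712.

\bibitem{Faure} F. Faure, \emph{Semi-classical formula beyond the Ehrenfest time in quantum chaos. (I) Trace formula}, Ann. Inst. Fourier 57 (2007), 2525--2599.

\bibitem{HB} J. H. Hannay and M. V. Berry, \emph{Quantization of linear maps on a torus -- Fresnel diffraction by a periodic grating}, Physica D 1 (1980), 267--290.

\bibitem{HO} J. H. Hannay and A. M. Ozorio de Almeida, \emph{Periodic orbits and a correlation function for the semiclassical density of states}, J. Phys. A 17 (1984), 3429--3440.

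\bibitem{HR} C. P. Hughes and Z. Rudnick, \emph{On the distribution of lattice points in thin annuli}, Int. Math. Res. Not. (2004), no. 13, 637--658.

\bibitem{JM} T. Jiang and S. Matsumoto, \emph{Moments of traces of circular beta-ensembles}, Ann. Probab. 43 (2015), 3279--3336.

\bibitem{Keating} J. P. Keating, \emph{Asymptotic properties of the periodic orbits of the cat maps}, and \emph{The cat maps: quantum mechanics and classical motion}, Nonlinearity 4 (1991), 277--307 and 309--341.

\bibitem{KM} J. P. Keating and F. Mezzadri, \emph{Pseudo-symmetries of Anosov maps and spectral statistics}, Nonlinearity 13 (2000), 747--775.

\bibitem{Levin} B. Ya. Levin, \emph{Lectures on entire functions}, Transl. Math. Monographs 150, Amer. Math. Soc., 1996.

\bibitem{Mann} H. B. Mann, \emph{On linear relations between roots of unity}, Mathematika 12 (1965), 107--117.

\bibitem{Maoz} Y. Maoz, \emph{Smooth linear eigenvalue statistics on random covers of compact hyperbolic surfaces -- a central limit theorem and almost sure RMT statistics}, arXiv:2310.18663.

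\bibitem{Moy1} J. Moy, \emph{Spectral statistics of the Laplacian on random covers of a closed negatively curved surface}, arXiv:2408.02808.

\bibitem{Moy2} J. Moy, \emph{Smooth spectral statistics of random perturbations of Schr\"odinger operators near Anosov energy levels}, arXiv:2610.09869.

\bibitem{Naud} F. Naud, \emph{Random covers of compact surfaces and smooth linear spectral statistics}, arXiv:2209.07941.

\bibitem{PV} I. Percival and F. Vivaldi, \emph{Arithmetical properties of strongly chaotic motions}, Physica D 25 (1987), 105--130.

\bibitem{RudCLT} Z. Rudnick, \emph{A central limit theorem for the spectrum of the modular domain}, Ann. Henri Poincar\'e 6 (2005), 863--883.

\bibitem{RudGOE} Z. Rudnick, \emph{GOE statistics on the moduli space of surfaces of large genus}, arXiv:2202.06379.

\bibitem{RW} Z. Rudnick and I. Wigman, \emph{On the Central Limit Theorem for linear eigenvalue statistics on random surfaces of large genus}, arXiv:2301.00685.

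\end{thebibliography}

\end{document}
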